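\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\lj}{[\![}
\newcommand{\rj}{]\!]}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Stability for the Muskat flows]
{A direct proof of the stability theorem for the Muskat flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35R35, 35B35; Secondary: 76S05}
\keywords{Muskat problem, surface tension, phase transition, stability,
gradient inequality}

\begin{abstract}
Two fluids in a bounded porous medium are separated by an interface which
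moves under surface tension. Pr\"uss and Simonett proved that the equilibria
are unions of spheres, and that they are stable unless there are several
spheres and phase transition is allowed. We prove their theorem, including
exponential convergence, in $W^s_p$ for all $1<p<\infty$ and $s>2+(n-1)/p$.
Solutions come from one contraction argument around an operator which is
diagonal in spherical harmonics. Stability, instability, and convergence then
follow together from one inequality between area and dissipation. Neither the
abstract theory of quasilinear parabolic equations nor the spectrum of the
linearized flow is needed.
\end{abstract}
\maketitle

\section{Introduction}

Muskat's model \cite{Mus34} describes two incompressible fluids which fill a
porous medium and obey Darcy's law. Let $\Omega\subset\R^n$, $n\ge2$, be a
bounded $C^2$-domain. The first fluid occupies an open set
$\Omega_1(t)\subset\subset\Omega$ with components
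$\Omega_{1,1},\dots,\Omega_{1,m}$, and the second occupies the connected set
$\Omega_2(t)=\Omega\setminus\bar\Omega_1(t)$. The interface
$\Gamma(t)=\partial\Omega_1(t)$ is an embedded hypersurface with unit normal
$\nu$ directed into $\Omega_2$, normal velocity $V_\Gamma$, and curvature
$H_\Gamma=-{\rm div}_\Gamma\nu$. Jumps across it are written
$\lj\phi\rj=\phi_2-\phi_1$. The surface tension $\sigma$, the mobilities
$k_1,k_2$, and the densities $\varrho_1,\varrho_2$ are positive constants.
The pressure $\pi$ satisfies
\begin{equation}\label{bulk}
\Delta\pi=0\ \text{ in }\Omega\setminus\Gamma(t),\qquad
\partial_\nu\pi=0\ \text{ on }\partial\Omega,\qquad
\lj\pi\rj=\sigma H_\Gamma\ \text{ on }\Gamma(t).
\end{equation}
The \emph{Muskat flow} consists of \eqref{bulk} and
\begin{equation}\label{M}\tag{M}
\lj k\partial_\nu\pi\rj=0,\qquad V_\Gamma=-k\partial_\nu\pi
\qquad\text{on }\Gamma(t).
\end{equation}
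The \emph{Muskat flow with phase transition}, for which
$\varrho_1\ne\varrho_2$, consists of \eqref{bulk} and
\begin{equation}\label{MT}\tag{MT}
\lj\pi/\varrho\rj=0,\qquad
\lj\varrho\rj V_\Gamma=-\lj\varrho k\partial_\nu\pi\rj
\qquad\text{on }\Gamma(t).
\end{equation}
In either case $\cE$ stands for the set of equilibria. In our setting these
are non-degenerate: their components touch neither each other nor
$\partial\Omega$. The following result is due to Pr\"uss and Simonett
\cite[Theorem 1.1]{PS}.

\begin{theorem}\label{main}\hfill
\begin{enumerate}
\item[{\bf (a)}] The flow \eqref{M} conserves each $|\Omega_{1,j}|$, and
\eqref{MT} conserves $|\Omega_1|$.
\item[{\bf (b)}] For both flows, the area $|\Gamma|$ is a strict Lyapunov
functional.
\item[{\bf (c)}] For \eqref{M}, the equilibria are the unions of $m$ disjoint
spheres with any radii. They form a smooth manifold of dimension $m(n+1)$.
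\item[{\bf (d)}] For \eqref{MT}, the equilibria are the unions of $m$ disjoint
spheres with a common radius. They form a smooth manifold of dimension $mn+1$.
\item[{\bf (e)}] All equilibria of \eqref{M} are stable.
\item[{\bf (f)}] The equilibria of \eqref{MT} are stable for $m=1$ and
unstable for $m>1$.
\end{enumerate}
\end{theorem}

We obtain {\bf (e)} and {\bf (f)} in the precise form of
\cite[Theorem 5.2]{PS}, with global existence and exponential convergence;
see Theorem~\ref{stability}. The phase space is $W^s_p$, with any
$1<p<\infty$ and $s>2+(n-1)/p$. Here $W^s_p$ means $B^s_{pp}$, also for
integer $s$; this is the trace space in which \cite{PS} works.

The proof in \cite{PS} starts from the $L_p$-theory of transmission problems.
It takes from the monograph \cite{PSbook} the maximal $L_p$-regularity of a
nonlocal third order operator and the local theory of quasilinear evolution
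equations. It then analyzes the spectrum of the linearization, and applies the
normally stable and the normally hyperbolic versions of the generalized
principle of linearized stability \cite{PSZ}. That principle had replaced
center manifold arguments such as those of Escher and Simonett \cite{ES}.
Matioc and Walker \cite{MW} have since proved its stable version with
evolution operators in place of maximal regularity, under the same spectral
hypotheses.

None of these steps appears below. Two observations take their place. First,
near a union of spheres both flows have as their leading part a multiple of
$\Lambda^3$, where $\Lambda$ multiplies a spherical harmonic of degree $\ell$
by $(\ell+1)/R$. The condition $s>2+(n-1)/p$ places all remaining terms in
Banach algebras, so a Neumann series and a contraction produce classical
solutions. Second, let $E$ be the area of $\Gamma$ minus that of an
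equilibrium with the same conserved volumes. Then
\[
\frac{dE}{dt}\le-c\,|E|
\]
near \emph{every} equilibrium. In the stable cases $E\ge0$ by the
isoperimetric inequality, and $E$ decays. In the remaining case, moving a
little volume from one ball to another makes $E$ negative, and the same
inequality drives the solution away.

Several of the ideas have been used before. Energy methods for related flows
appear in Chen \cite{Chen} and in Acerbi, Fusco, Julin, and Morini
\cite{AFJM}. Bounding the length of an orbit by a gradient inequality is the
method of {\L}ojasiewicz and Simon \cite{Simon}; for its use in proving
instability see Absil and Kurdyka \cite{AK}. The curvature estimate in
Proposition~\ref{gradient} is a local quantitative Alexandrov theorem, of the
kind found in \cite{KM,MPS}. The closest precedent for Section~5 is the work
of De Gennaro and Kubin \cite{DK}, who combine such an estimate with smoothing
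and interpolation for the periodic modified Mullins--Sekerka flow. They treat
strictly stable sets and $C^{3,\alpha}$ data, and adapt an existing short-time
theory. Gancedo, Garc\'ia-Ju\'arez, Haziot, Patel, and Strain \cite{GGHPS} use
the volume coordinate \eqref{u} and dyadic decompositions on the sphere for
one bubble in $\R^3$, with gravity and equal viscosities. They reach Lipschitz
data by estimating multilinear singular integrals. The norms of Section~4 are
of the type introduced by Chemin and Lerner \cite{CL}. Our contribution is a
short proof of the whole of Theorem~\ref{main} along these lines, with
existence and the unstable case included.

We write $\cB(X,Y)$ for the bounded linear operators from $X$ to $Y$, and
$\|\cdot\|_p$ for the $L_p$-norm. The positive constants $C,c$ may change from
line to line and do not depend on the solution.

\section{Elliptic problems near spheres}

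Let $\Sigma$ be the union of spheres $\Sigma_j=\partial B(x_j,R_j)$,
$1\le j\le m$, which bound disjoint closed balls in $\Omega$. Let $R$ be the
function equal to $R_j$ on $\Sigma_j$, and let $(\cdot|\cdot)$ be the inner
product of $L_2(\Sigma)$. The operator $\Lambda$ multiplies spherical
harmonics of degree $\ell$ on $\Sigma_j$ by $(\ell+1)/R_j$. We fix
$1<p<\infty$ and put $X^r=B^r_{pp}(\Sigma)$. Three classical facts will be
used; see \cite{Triebel,RS} for the first two and \cite{Strichartz,SS} for the
third.

\begin{enumerate}
\item[(F1)] On a closed manifold or a smooth bounded domain of dimension $d$,
the space $B^r_{pp}$ embeds into $C^l$ if $r>l+d/p$, and it is a Banach
algebra if $r>d/p$. For $r>0$, the trace on a smooth closed hypersurface maps
$B^{r+1/p}_{pp}$ onto $B^r_{pp}$ and has a bounded linear right inverse.
\item[(F2)] If $O$ is a smooth bounded domain and $r>1$, then
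$v\mapsto(\Delta v,v|_{\partial O})$ is an isomorphism from
$B^{r+1/p}_{pp}(O)$ onto $B^{r-2+1/p}_{pp}(O)\times B^r_{pp}(\partial O)$.
\item[(F3)] There are $C,N$ such that
$\|\psi(\Lambda/\lambda)g\|_p\le C\|\psi\|_{C^N}\|g\|_p$ for all $\lambda>0$
and all smooth $\psi$ supported in $[1/4,4]$. Let $\varphi$ be smooth and
supported in $[1/2,2]$, with $\sum_{\lambda\in2^{\mathbb Z}}\varphi(x/\lambda)=1$
for $x>0$, and let $P_\lambda=\varphi(\Lambda/\lambda)$. Then for each
$r\in\R$ an equivalent norm on $X^r$ is
\[
|g|_r=\big\|\big(\lambda^r\|P_\lambda g\|_p\big)_{\lambda\in2^{\mathbb Z}}\big\|_{\ell_p}.
\]
\end{enumerate}
Note that $P_\lambda=0$ for small $\lambda$. By (F3),
$\Lambda:X^r\to X^{r-1}$ is an isomorphism. Choosing for $\psi$ a cut-off of
$e^{-t\lambda^3x^3}$, we also get
\begin{equation}\label{decay}
\|e^{-t\Lambda^3}P_\lambda g\|_p\le Ce^{-c\lambda^3t}\|P_\lambda g\|_p,
\qquad t\ge0.
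\end{equation}

We describe a surface $\{x+h(x)\nu_\Sigma(x):x\in\Sigma\}$ close to $\Sigma$ by
\begin{equation}\label{u}
u=\frac Rn\Big(\Big(1+\frac hR\Big)^n-1\Big),
\end{equation}
call it $\Gamma_u$, and identify functions on $\Gamma_u$ with functions on
$\Sigma$. For $r>(n-1)/p$ the map $h\mapsto u$ is an analytic diffeomorphism
near $0\in X^r$, so it does not affect stability or exponential convergence.
Polar coordinates give
\begin{equation}\label{volume}
|\Omega_{1,j}|=|B(x_j,R_j)|+\int_{\Sigma_j}u\,d\Sigma,\qquad
V_\Gamma\,d\Gamma_u=\partial_tu\,d\Sigma.
\end{equation}

Given $g$ on $\Gamma_u$, let $q\in W^1_2(\Omega)$ be the weak solution of
$\Delta q=0$ in $\Omega\setminus\Gamma_u$, $q=g$ on $\Gamma_u$,
$\partial_\nu q=0$ on $\partial\Omega$. Define Dirichlet-to-Neumann operators by
\[
S_1(u)g\,d\Sigma=k_1\partial_\nu q_1\,d\Gamma_u,\qquad
S_2(u)g\,d\Sigma=-k_2\partial_\nu q_2\,d\Gamma_u.
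\]
By Green's formula,
\begin{equation}\label{green}
(S_i(u)g\,|\,1)=0,\qquad (S_i(u)g\,|\,g)=k_i\int_{\Omega_i}|\nabla q|^2\,dx.
\end{equation}

\begin{proposition}\label{DN}
Let $r>1+(n-1)/p$. The maps $u\mapsto S_i(u)\in\cB(X^r,X^{r-1})$ are analytic
near $0\in X^r$, and for $g\in X^r$ the function $q$ is $C^1$ up to $\Gamma_u$
from either side. Moreover, $S_i(0)-k_i\Lambda$ extends to a bounded operator
on $X^{r-1}$.
\end{proposition}

\begin{proof}
{\bf (a)} Let $U\subset\subset\Omega$ be a union of slightly larger concentric
balls with disjoint closures. Let $\zeta\in C_c^\infty(U)$ equal $1$ on a
neighborhood $U'$ of $\Sigma$. The set $U\setminus\Sigma$ consists of $m$ balls
and $m$ shells. The functions of class $B^{r-1+1/p}_{pp}$ on each of them form
a Banach algebra $Z$, by (F1).

For $g\in X^r$ and $f\in Z^n$, the Lax--Milgram lemma gives a unique
$v\in W^1_2(\Omega)$ with $v=g$ on $\Sigma$ and
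\[
\int_\Omega(\nabla v+\zeta f)\cdot\nabla\phi\,dx=0
\quad\text{for all $\phi\in W^1_2(\Omega)$ vanishing on $\Sigma$.}
\]
Near $\partial U$ the function $v$ is harmonic, so its derivatives there are
bounded by its $W^1_2$-norm. Applying (F2) on each ball and shell, we see that
$\cT(g,f):=\nabla v|_{U\setminus\Sigma}$ is a bounded linear map from
$X^r\times Z^n$ to $Z^n$.

{\bf (b)} Extend $h\nu_\Sigma$, by a bounded linear operator, to a field
$\xi\in B^{r+1/p}_{pp}(\R^n)^n$ supported in $U'$. For small $u$, the map
$\Theta={\rm id}+\xi$ is $C^1$-close to the identity. Hence it is a
diffeomorphism of $\Omega$, and it takes $\Sigma$ to $\Gamma_u$. It transforms
$\Delta q=0$ into ${\rm div}({\sf a}\nabla(q\circ\Theta))=0$, where
${\sf a}=\det\Theta'\,((\Theta')^{\sf T}\Theta')^{-1}$. The matrix
${\sf a}-I\in Z^{n\times n}$ is supported in $U'$, is analytic in $u$, and
vanishes for $u=0$. Therefore a Neumann series solves
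\[
z=\cT\big(g,({\sf a}-I)z\big)
\]
in $Z^n$, and the operator $g\mapsto z$ is analytic in $u$. By uniqueness of
weak solutions, $z=\nabla(q\circ\Theta)$ on $U\setminus\Sigma$. Now $S_i(u)g$
is the trace of $(-1)^{i-1}k_i\,\nu_\Sigma\cdot{\sf a}z$ from side $i$, and the
first two assertions follow from (F1).

{\bf (c)} Let $u=0$. A spherical harmonic of degree $\ell$ extends to a
homogeneous harmonic polynomial of degree $\ell$, so
$\partial_\nu q_1=(\Lambda-1/R)g$. The Kelvin transform $q^*$ of $q_1$ in
$\Sigma_j$ satisfies $q^*=g$ and
$-\partial_\nu q^*=\partial_\nu q_1+(n-2)g/R_j$ on $\Sigma_j$. The difference
$q_2-q^*$ is harmonic in the shell around $\Sigma_j$, vanishes on $\Sigma_j$,
and is bounded by $2\|g\|_\infty$ by the maximum principle. It extends
harmonically across $\Sigma_j$ by reflection, so each of its derivatives on
$\Sigma_j$ is bounded by $C\|g\|_\infty\le C|g|_{r-1}$. This proves the last
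assertion.
\end{proof}

Let $Qg$ be the mean value of $g$ over $\Sigma$, put $W=S_1+S_2+Q$, and set
\[
G=S_1W^{-1}S_2\ \text{ for \eqref{M}},\qquad
G=\frac{\varrho_1^2S_1+\varrho_2^2S_2}{\lj\varrho\rj^2}\ \text{ for \eqref{MT}}.
\]

\begin{proposition}\label{G}
Let $r>1+(n-1)/p$. The map $u\mapsto G(u)\in\cB(X^r,X^{r-1})$ is well defined
and analytic near $0\in X^r$. There is $\gamma>0$, independent of $r$, such
that $G(0)-\gamma\Lambda$ extends to a bounded operator on $X^{r-1}$.
\end{proposition}

\begin{proof}
For \eqref{MT} this is immediate from Proposition~\ref{DN}. For \eqref{M}, the
operator $W(0):X^r\to X^{r-1}$ is a compact perturbation of the isomorphism
$(k_1+k_2)\Lambda$, and it is injective by \eqref{green}. Hence $W(u)$ is
invertible for small $u$. With $\alpha_i=k_i/(k_1+k_2)$, the operators
$K_i=S_i(0)-\alpha_iW(0)$ are bounded on $X^{r-1}$, and
\[
G(0)=\alpha_1S_2(0)+\alpha_2K_1+K_1W(0)^{-1}K_2 .
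\]
So we may take $\gamma=\alpha_1k_2$.
\end{proof}

\section{Conserved volumes, area, and equilibria}

In this section $\Gamma(t)$ is any classical solution. That is, $\Gamma(t)$
varies continuously in $C^2$ with continuous normal velocity, and
$\pi(t)\in W^1_2(\Omega\setminus\Gamma)$ is $C^1$ up to $\Gamma$ from either
side. Green's formula and the interface conditions give
\begin{equation}\label{weak}
\int_\Omega k\nabla\pi\cdot\nabla\phi\,dx
=-\int_\Gamma\lj\phi\,k\partial_\nu\pi\rj\,d\Gamma
=\int_\Gamma V_\Gamma\lj\phi\rj\,d\Gamma .
\end{equation}
Here $\phi\in W^1_2(\Omega\setminus\Gamma)$ is arbitrary for \eqref{M}, and is
subject to $\lj\phi/\varrho\rj=0$ for \eqref{MT}. Let $\cK$ be the space of
functions on the interface which are constant on each $\partial\Omega_{1,j}$
in case \eqref{M}, and constant on all of it in case \eqref{MT}.

\begin{proof}[Proof of Theorem \ref{main}(a)--(d)]
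{\bf (a)} We have
$\frac d{dt}|\Omega_{1,j}|=\int_{\partial\Omega_{1,j}}V_\Gamma\,d\Gamma$. In
\eqref{weak}, take the indicator function $\phi=\chi_{\Omega_{1,j}}$ for
\eqref{M}, and $\phi=\varrho$ for \eqref{MT}.

{\bf (b)} The first variation of area and \eqref{weak} with $\phi=\pi$ yield
\begin{equation}\label{D}
\frac d{dt}|\Gamma|=-\int_\Gamma H_\Gamma V_\Gamma\,d\Gamma=-D,\qquad
D:=\frac1\sigma\int_\Omega k|\nabla\pi|^2\,dx .
\end{equation}
If $D=0$, then $\pi$ is locally constant, so $V_\Gamma=0$ and $\Gamma$ is an
equilibrium.

{\bf (c), (d)} At an equilibrium $D=0$, so $\pi$ is locally constant and
$H_\Gamma\in\cK$. Conversely, if $H_\Gamma\in\cK$, then a locally constant
pressure solves the problem with $V_\Gamma=0$. By Alexandrov's theorem
\cite{Alexandrov}, a closed connected embedded hypersurface of constant mean
curvature is a sphere. The curvature is negative on the outer sphere of
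$\partial\Omega_{1,j}$ and would be positive on an inner one. Thus
$H_\Gamma\in\cK$ holds exactly when all $\Omega_{1,j}$ are balls, with equal
radii in case \eqref{MT}.

Now let $\Sigma\in\cE$. The sphere with center $x_j+a_j$ and radius $R_j+b_j$
corresponds to a function
\[
u=b_j+a_j\cdot\nu_\Sigma+O(|a_j|^2+b_j^2)\quad\text{on }\Sigma_j,
\]
which is smooth in $(a_j,b_j)$. For \eqref{MT} all $b_j$ are equal. The linear
part maps the parameter space isomorphically onto $\cN=\cK\oplus\mathcal H_1$,
where $\mathcal H_1$ is spanned by the harmonics of degree one on the spheres
$\Sigma_j$. Let $\Pi$ be the $L_2$-orthogonal projection onto $\cN$. By the
inverse function theorem, the equilibria near $\Sigma$ are the surfaces
$\Gamma_{e(z)}$, with $z\in\cN$ small, where $e$ is smooth with values in every
$X^r$ and
\begin{equation}\label{chart}
e(0)=0,\qquad \Pi e(z)=z .
\end{equation}
Hence $\cE$ is a smooth manifold of dimension $\dim\cN=mn+\dim\cK$.
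\end{proof}

\section{Well-posedness near an equilibrium}

From now on $\Sigma\in\cE$ and $s>2+(n-1)/p$ are fixed. By the formula for the
curvature of a radial graph, the curvature of $\Gamma_u$ has the form
\[
H(u)=a(u,\nabla_\Sigma u):\nabla_\Sigma^2u+b(u,\nabla_\Sigma u),
\]
with $a,b$ analytic near $(0,0)$ and $a(0,0):\nabla^2_\Sigma=\Delta_\Sigma$.
Both flows can be written as
\begin{equation}\label{flow}
\partial_tu=\sigma G(u)H(u).
\end{equation}
For \eqref{MT} this follows from \eqref{volume}, because the traces of the
pressure are $\pi_i=\sigma\varrho_iH/\lj\varrho\rj$. For \eqref{M} the
conditions on the traces read
\[
\pi_2=\pi_1+\sigma H,\qquad S_1\pi_1+S_2\pi_2=0,\qquad\partial_tu=-S_1\pi_1 .
\]
By \eqref{green}, the second condition together with the normalization
$Q\pi_1=0$ is equivalent to $W\pi_1=-\sigma S_2H$. This gives \eqref{flow}.

Fix exponents
\[
\max\{s,\,3+(n-1)/p\}<s_0<s_1<s+1 .
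\]
A \emph{solution} of \eqref{flow} is a function which is continuous in $X^s$
for $t\ge0$, and which for $t>0$ is continuous in $X^{s_1}$, is $C^1$ in
$X^{s_1-3}$, and satisfies \eqref{flow}. By (F1) and Proposition~\ref{DN}, it
is classical for $t>0$. The solutions of \cite{PS}, being smooth for $t>0$,
belong to this class.

\begin{theorem}\label{local}
There are $\ep,T>0$ and $M\ge1$ with the following properties.
\begin{enumerate}
\item[{\bf (i)}] If $|u_0|_s\le\ep/M$, there is a solution on $[0,T]$ with
$u(0)=u_0$ and $|u(t)|_s\le\ep$.
\item[{\bf (ii)}] A solution on $[0,T']$, $T'\le T$, with $|u(t)|_s\le\ep$ is
determined by $u(0)$, and
\[
|u(t)|_s+t^{(s_0-s)/3}|u(t)|_{s_0}\le M|u(0)|_s,\qquad 0<t\le T'.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf (a)} Write \eqref{flow} as
$\partial_tu+\sigma\gamma\Lambda^3u=B(u)u+f(u)$, where
\begin{align*}
B(u)w&=\sigma G(u)\big[a(u,\nabla_\Sigma u):\nabla_\Sigma^2w\big]
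-\sigma G(0)\Delta_\Sigma w,\\
f(u)&=\sigma G(u)b(u,\nabla_\Sigma u)
+\sigma(G(0)-\gamma\Lambda)\Delta_\Sigma u
+\sigma\gamma\Lambda(\Lambda^2+\Delta_\Sigma)u .
\end{align*}
Since $-\Delta_\Sigma$ has the eigenvalues $\ell(\ell+n-2)/R^2$, the operator
$\Lambda^2+\Delta_\Sigma=(4-n)\Lambda/R+(n-3)/R^2$ has order at most one. So
(F1) and Proposition~\ref{G} show that
\[
f:X^s\to X^{s-2}\quad\text{and}\quad B:X^s\to\cB(X^r,X^{r-3}),\quad
3+(n-1)/p<r\le s+1,
\]
are Lipschitz near $0$. Clearly $B(0)=0$, and $f(0)=0$ because $\Sigma\in\cE$.

{\bf (b)} Let $r\in\{s_0,s_1\}$ and $\theta=(r-s)/3\in(0,1/3)$. Put
\[
[g]_\alpha=\Big\|\Big(\lambda^\alpha\sup_{0<t\le T}t^\theta
\|P_\lambda g(t)\|_p\Big)_\lambda\Big\|_{\ell_p},\qquad
\|u\|=\sup_{0\le t\le T}|u(t)|_s+[u]_r .
\]
Let $\bE_r$ be the Banach space of all $u\in C([0,T];X^s)$ with
$\|u\|<\infty$. Its elements satisfy $t^\theta|u(t)|_r\le[u]_r$, and they are
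continuous in $X^r$ for $t>0$ by dominated convergence. The constants below do
not depend on $T$.

Let $w_0\in X^s$, and let $g\in C((0,T];X^{r-3})$ with $[g]_{r-3}<\infty$.
Solve $\partial_tw+\sigma\gamma\Lambda^3w=g$, $w(0)=w_0$, by variation of
constants on each spherical harmonic. Rescaling and splitting the integral in
the middle, one finds
\[
\int_0^te^{-c\lambda^3(t-\tau)}\tau^{-\theta}\,d\tau
\le C\lambda^{3\theta-3}(1+\lambda^3t)^{-\theta}.
\]
Together with \eqref{decay} this gives
\[
(1+\lambda^3t)^{\theta}\lambda^s\|P_\lambda w(t)\|_p
\le C\Big(\lambda^s\|P_\lambda w_0\|_p
+\lambda^{r-3}\sup_\tau\tau^\theta\|P_\lambda g(\tau)\|_p\Big).
\]
The weight on the left dominates both $\lambda^s$ and $t^\theta\lambda^r$. The
right side is independent of $t$ and lies in $\ell_p$. Hence $w\in\bE_r$ and
\begin{equation}\label{linear}
\|w\|\le C\big(|w_0|_s+[g]_{r-3}\big).
\end{equation}
The equation then shows that $w\in C^1((0,T];X^{r-3})$.

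{\bf (c)} Choose $\kappa>0$ so that $r\pm\kappa$ lie in $(3+(n-1)/p,s+1]$.
Suppose that operators $L(t)$ have norm at most $\beta$ in both spaces
$\cB(X^{r\pm\kappa},X^{r-3\pm\kappa})$. The better of the two bounds gives
\[
\lambda^{r-3}\|P_\lambda L(t)P_\mu w(t)\|_p
\le C\beta\min\{\lambda/\mu,\mu/\lambda\}^\kappa\,\mu^r\|P_\mu w(t)\|_p .
\]
Multiply by $t^\theta$, take suprema in $t$, and sum over $\mu$. Young's
inequality for sequences yields $[Lw]_{r-3}\le C\beta[w]_r$. Moreover,
$[g]_{r-3}\le CT^\theta\sup_t|g(t)|_{s-2}$, since $r-3<s-2$. These two bounds
apply to the terms of
\[
B(u)(u-v)+\big(B(u)-B(v)\big)v+\big(f(u)-f(v)\big).
\]
Let $\Psi(u_0,u)$ be the function $w$ of step (b) for $w_0=u_0$ and
$g=B(u)u+f(u)$. If $\ep$ is small and $u,v\in\bE_r$ satisfy
$|u(t)|_s,|v(t)|_s\le\ep$, we conclude from \eqref{linear} that
\begin{equation}\label{contraction}
\|\Psi(u_0,u)-\Psi(v_0,v)\|
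\le C_0|u_0-v_0|_s+C_0\big(\ep+\|v\|+T^\theta\big)\|u-v\|,
\end{equation}
with $C_0\ge1$ independent of $\ep$ and $T$. Set $M=2C_0$. Choose $\ep$ and
$T$ so that $C_0(\ep+M\ep+T^\theta)\le1/2$ for both values of $r$.

{\bf (d)} Let $|u_0|_s\le\ep/M$. Since $\Psi(0,0)=0$, the map
$\Psi(u_0,\cdot)$ is a contraction of the ball $\|u\|\le\ep$ of $\bE_{s_1}$
into itself. This proves (i).

Let $u,v$ be solutions as in (ii), and let $0<\tau<T'$. The shifts
$u_\tau=u(\tau+\cdot)$ and $v_\tau=v(\tau+\cdot)$ are bounded in $X^{s_1}$.
So they belong to $\bE_{s_0}$ on $[0,T'-\tau]$, and they are fixed points of
$\Psi$ for their initial values. Comparing $v_\tau$ with $0$ in
\eqref{contraction} gives $\|v_\tau\|\le M|v(\tau)|_s\le M\ep$. A second use of
\eqref{contraction} gives $\|u_\tau-v_\tau\|\le M|u(\tau)-v(\tau)|_s$. Letting
$\tau\to0$ in these two bounds proves (ii).
\end{proof}

A solution on a bounded interval $[0,t_1)$ with $|u(t)|_s\le\ep/M$ extends
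beyond $t_1$: restart it at time $\max\{0,t_1-T/2\}$, and use uniqueness on the
overlap.

\section{Stability and instability of equilibria}

For small $u$, define the \emph{excess area}
\[
E(u)=|\Gamma_u|-|\Gamma_{e(\Pi u)}| .
\]
By \eqref{chart}, $u-e(\Pi u)$ is orthogonal to $\cN\supset\cK$. Thus, by
\eqref{volume}, the two surfaces have the same conserved volumes. These volumes
determine the area of an equilibrium. Therefore the second term of $E$ is
constant along solutions, and \eqref{D} becomes
\begin{equation}\label{E}
\frac d{dt}E(u)=-D .
\end{equation}
Choose $\eta_0\in(0,\ep/M]$ so small that, on the ball $|u|_s\le2\eta_0$, the
function $E$ has a Lipschitz constant $C_1$ and vanishes at all equilibria.

\begin{proposition}\label{gradient}
If $\eta_0$ is small enough, then at each $t>0$ with $|u(t)|_s\le\eta_0$ a
solution satisfies
\[
\|u-e(\Pi u)\|_{W^2_2}^2+|E(u)|+|\partial_tu|_{-n}^2\le CD .
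\]
\end{proposition}

\begin{proof}
{\bf (a)} By the trace and Poincar\'e inequalities, the trace of $\pi$ from
each component of $\Omega\setminus\Gamma_u$ lies within $C\sqrt D$ of a
constant in $L_2$. Here $C$ is uniform in $u$, as the diffeomorphism $\Theta$
of Section~2 is $C^1$-close to the identity. We have $\sigma H=\pi_2-\pi_1$,
and in case \eqref{MT} also $\sigma H=\lj\varrho\rj\pi_2/\varrho_2$. So for
both flows
\[
\dist_{L_2}(H(u),\cK)\le C\sqrt D .
\]

{\bf (b)} Put $v=e(\Pi u)$ and $w=u-v$. The operator
$\cA=-H'(0)=-\Delta_\Sigma-(n-1)/R^2$ multiplies harmonics of degree $\ell$ by
$(\ell-1)(\ell+n-1)/R^2$. Its kernel is $\mathcal H_1$. It maps $\cK$ into
itself, because the radii are equal in case \eqref{MT}. From $w\perp\cN$ we
get $\cA w\perp\cK$ and $\|w\|_{W^2_2}\le C\|\cA w\|_2$. As $u$ and $v$ are
$O(\eta_0)$ in $C^2$, the mean value theorem gives
\[
\|H(u)-H(v)+\cA w\|_2\le C\eta_0\|w\|_{W^2_2}.
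\]
Project onto $\cK^\perp$ and recall that $H(v)\in\cK$. It follows that
\[
\|w\|_{W^2_2}\le C\dist_{L_2}(H(u),\cK)+C\eta_0\|w\|_{W^2_2}.
\]
For small $\eta_0$ we obtain $\|w\|_{W^2_2}\le C\sqrt D$. Since $(H(v)|w)=0$,
the first variation of area and \eqref{volume} now give
\[
|E(u)|=\Big|\int_0^1\big(H(v+\tau w)-H(v)\,\big|\,w\big)\,d\tau\Big|
\le C\|w\|_{W^2_2}^2\le CD .
\]

{\bf (c)} Extend $\psi\in C^1(\Sigma)$ so that it is constant along radii near
$\Sigma$, and multiply by a fixed cut-off. In \eqref{weak} take
$\phi=\chi_{\Omega_2}\psi$ for \eqref{M}, and $\phi=\varrho\psi/\lj\varrho\rj$
for \eqref{MT}. This gives
$|(\partial_tu|\psi)|\le C\sqrt D\,\|\psi\|_{C^1}$. The last bound follows,
since $X^{-n}$ is the dual of $B^n_{p'p'}(\Sigma)\hookrightarrow C^1(\Sigma)$,
where $p'=p/(p-1)$.
\end{proof}

\begin{theorem}\label{stability}
Let $\Sigma\in\cE$, $1<p<\infty$, and $s>2+(n-1)/p$. For each
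$\eta\in(0,\eta_0]$ there is $\delta>0$ such that the following holds.
\begin{enumerate}
\item[{\bf (i)}] Consider \eqref{M}, or \eqref{MT} with $m=1$. If
$|u(0)|_s\le\delta$, then the solution exists for all $t\ge0$, satisfies
$|u(t)|_s<\eta$, and converges exponentially in $X^s$ to an equilibrium.
\item[{\bf (ii)}] Consider \eqref{MT} with $m>1$. There are solutions with
arbitrarily small $|u(0)|_s$ which reach $|u(t)|_s=\eta_0$ in finite time. The
conclusion of {\bf (i)} still holds for every solution with $|u(0)|_s\le\delta$
whose distance in $X^s$ from the set of equilibria remains less than $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf (a)} Let $|u(t)|_s\le\eta_0$ on an interval starting at $0$, and put
$y(t)=E(u(t))$. By \eqref{E} and Proposition~\ref{gradient},
\begin{equation}\label{ode}
y'=-D\le-c|y| .
\end{equation}
Where $y\ne0$, this implies
$\sqrt D\le CD|y|^{-1/2}=-2C(\sgn y\,|y|^{1/2})'$. As $y$ is monotone, its
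zeros form an interval, and $D=0$ in the interior of that interval. Integrating
$|\partial_tu|_{-n}\le C\sqrt D$, we get
\begin{equation}\label{length}
|u(t_2)-u(t_1)|_{-n}\le C\big(|y(t_1)|^{1/2}+|y(t_2)|^{1/2}\big).
\end{equation}
Theorem~\ref{local}(ii), applied on $[t-T,t]$, and H\"older's inequality give
\begin{equation}\label{interpolation}
|u(t)|_{s_0}\le C\ \text{ for }t\ge T,\qquad
|g|_s\le|g|_{-n}^{\vartheta}\,|g|_{s_0}^{1-\vartheta},\qquad
\vartheta=\frac{s_0-s}{s_0+n}.
\end{equation}

{\bf (b)} \emph{Convergence.} Suppose that $|u(t)|_s\le\eta_0$ for all
$t\ge0$. Then $y$ is bounded. If $y$ were negative at some time, \eqref{ode}
would force $y\to-\infty$. Hence
\[
0\le y(t)\le y(0)e^{-ct},\qquad t\ge0 .
\]
By \eqref{length} and \eqref{interpolation},
$|u(t')-u(t)|_s\le Ce^{-c\vartheta t/2}$ for $t'\ge t\ge T$. Thus $u(t)$
converges exponentially in $X^s$ to some $u_\infty$. Since $D$ is integrable,
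it tends to zero along a sequence of times going to infinity. By
Proposition~\ref{gradient}, $u_\infty=e(\Pi u_\infty)$, which is an
equilibrium.

{\bf (c)} \emph{Stability.} Let $|u(0)|_s\le\delta<\eta/M$. Suppose that
$|u|_s$ reaches $\eta$, for the first time at $t_*$. Then $t_*>T$ by
Theorem~\ref{local}. We claim that $|y|\le C_1\delta$ on $[0,t_*]$. In case
(i), each component of $\Gamma_u$ encloses the same volume as the corresponding
sphere of $\Gamma_{e(\Pi u)}$. So the isoperimetric inequality gives
$0\le y(t)\le y(0)\le C_1\delta$. For a solution as in the last sentence of
(ii), the claim holds because $E$ vanishes at equilibria.

Now \eqref{length} gives $|u(t_*)|_{-n}\le C\delta^{1/2}$, and
\eqref{interpolation} gives $\eta=|u(t_*)|_s\le C\delta^{\vartheta/2}$. This is
false for small $\delta$. Thus $|u(t)|_s<\eta$ as long as the solution exists.
It is therefore global, and step (b) applies.

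{\bf (d)} \emph{Instability.} Consider \eqref{MT} with $m>1$. Take
$u(0)=\beta(\chi_{\Sigma_1}-\chi_{\Sigma_2})$ with $\beta>0$ small. Then
$\Pi u(0)=0$, and strict concavity gives
\[
y(0)=|\Sigma_1|\Big[\Big(1+\frac{n\beta}R\Big)^{1-1/n}
+\Big(1-\frac{n\beta}R\Big)^{1-1/n}-2\Big]<0 .
\]
If $|u|_s$ never reached $\eta_0$, the solution would be global, and step (b)
would give $y(0)\ge0$. Hence $|u|_s$ reaches $\eta_0$ in finite time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(e)--(f)]
Apply Theorem~\ref{stability} with the given equilibrium as $\Sigma$, and
return to the height function by \eqref{u}.
\end{proof}

\end{document}
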